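\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\re}{\upharpoonright}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\VL}{\mathsf{V=L}}
\newcommand{\Gd}{\mathsf{G}_\delta}
\newcommand{\Fs}{\mathsf{F}_\sigma}
\newcommand{\mov}{\mathsf{mov}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\III}{\mathbb{I}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\leT}{\leq_{\mathsf{T}}}
\newcommand{\nleT}{\nleq_{\mathsf{T}}}
\newcommand{\eqT}{\equiv_{\mathsf{T}}}

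\begin{document}

\title{A compact space that is not $\sigma$-homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider separable metrizable spaces and work in $\ZF+\DC$. Medini and Vidny\'anszky proved under $\AD$ that zero-dimensional spaces are $\sigma$-homogeneous. Agostini and Medini asked whether all analytic spaces, or at least all compact spaces, are $\sigma$-homogeneous. We prove the following:
\begin{itemize}
\item There is a weakly infinite-dimensional compact absolute retract $M$ that is not $\sigma$-homogeneous,
\item Every strongly infinite-dimensional compact space has a $\Gd$ subspace that is not $\sigma$-homogeneous,
\item Under $\AD$, every countable-dimensional space has a countable partition into strongly homogeneous $\Gd$ subspaces, and a subspace of $M$ is $\sigma$-homogeneous iff it is countable-dimensional.
\end{itemize}
The counterexamples come from a Polish space that is not countable-dimensional, in which homeomorphisms between subspaces can only move zero-dimensional sets of points.
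\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The word \emph{space} stands for separable metrizable space. Except in Proposition \ref{proposition_aleph1}, our base theory is $\ZF+\DC$, so our results hold both under the Axiom of Choice and under the Axiom of Determinacy ($\AD$).

A space is \emph{homogeneous} if its homeomorphism group acts transitively, and \emph{$\sigma$-homogeneous} if countably many homogeneous subspaces cover it. A zero-dimensional space is \emph{strongly homogeneous} if it is homeomorphic to each of its non-empty clopen subspaces. Such spaces are well known to be homogeneous. Our starting point is the following result. The Borel case is from \cite{Os}, and the case of $\AD$ is the main theorem of \cite{MV}.

\begin{theorem}[Ostrovsky; Medini, Vidny\'anszky]\label{theorem_known}
Let $X$ be a zero-dimensional space. If $X$ is Borel, or if $\AD$ holds, then $X$ has a countable partition into closed strongly homogeneous subspaces.
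\end{theorem}

It is also shown in \cite{MV} that $\ZFC$ yields a zero-dimensional space that is not $\sigma$-homogeneous, and that $\VL$ yields a coanalytic one. Agostini and Medini \cite{AM} then proved that zero-dimensional analytic spaces are $\sigma$-homogeneous. They observed that their result and Theorem \ref{theorem_known} give $\sigma$-homogeneity for the corresponding \emph{countable-dimensional} spaces, that is, countable unions of zero-dimensional subspaces.

This leaves the problem of whether any assumption on the dimension is needed. It is asked in \cite[Question 8.1]{AM} whether every analytic space is $\sigma$-homogeneous, with the comment that even the compact case is unknown. We give a negative answer (see Theorem \ref{theorem_compact}). To our knowledge, this is the first counterexample that does not need the Axiom of Choice.

\begin{theorem}\label{theorem_intro_compact}
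There is a compact space $M$ that is not $\sigma$-homogeneous. Moreover, $M$ is a weakly infinite-dimensional retract of the Hilbert cube, and all its homogeneous subspaces are countable-dimensional.
\end{theorem}

Given a homeomorphism $h:A\longrightarrow B$ between subspaces of the same space, set $\mov(h)=\{x\in A:h(x)\neq x\}$. Theorem \ref{theorem_intro_compact} follows from the next result (see Theorem \ref{theorem_polish}). It gives a Polish analogue of the strongly $\mathfrak{c}$-hereditarily rigid spaces of \cite{MV}, where smallness is measured by dimension rather than cardinality.

\begin{theorem}\label{theorem_intro_polish}
Every strongly infinite-dimensional compact space has a $\Gd$ subspace $X$ such that $X$ is not countable-dimensional, but $\mov(h)$ is zero-dimensional for every homeomorphism $h$ between subspaces of $X$. Consequently, $X$ is not $\sigma$-homogeneous.
\end{theorem}

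On the positive side, a short argument gives pairwise disjoint $\Gd$ witnesses in the countable-dimensional case, which answers \cite[Question 8.2]{AM}. Inside $M$, this is exactly as far as Theorem \ref{theorem_known} extends (see Theorem \ref{theorem_positive} and Corollary \ref{corollary_exact}).

\begin{theorem}\label{theorem_intro_positive}
Assume $\AD$. Then every countable-dimensional space has a countable partition into strongly homogeneous $\Gd$ subspaces. Furthermore, a subspace of $M$ is $\sigma$-homogeneous iff it is countable-dimensional.
\end{theorem}

Our main tool is Miller's theory of continuous degrees \cite{Mi}. He used a fixed point theorem to find points of the Hilbert cube that list, among their coordinates, every real they compute. He also showed that the Turing ideals computed by points without a Turing degree are exactly the countable Scott ideals. Kihara and Pauly \cite{KP} connected this with countable-dimensionality. They used these ideals as topological invariants to construct continuum many compact spaces, none of which is a countable union of copies of subspaces of another. This is the earlier work closest to our method.

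While \cite{KP} uses ideals to distinguish spaces, we use them to distinguish all the points of a single space. This requires two further ingredients. The first is a Borel family of pairwise distinct Scott ideals which together contain every real (Section \ref{section_scott}). The second is a way of realizing this family by a $\Gd$ set with exactly one point for each ideal (Section \ref{section_polish}). The results that we need about continuous degrees are proved in Section \ref{section_diagonal}, so no familiarity with them is assumed.

\section{Preliminaries and notation}

Set $\III=[0,1]$. Our references are \cite{Ke} for descriptive set theory and \cite{En} for dimension theory. Unlike \cite{MV}, we count the empty space as zero-dimensional.

A \emph{partition between} disjoint closed subsets $A$ and $B$ of a space $Y$ is a set $Y\setminus(U\cup V)$, where $U\supseteq A$ and $V\supseteq B$ are disjoint open sets. A sequence $((A_n,B_n):n\in\omega)$ of pairs of disjoint closed sets is \emph{essential} if $\bigcap_nL_n\neq\varnothing$ whenever each $L_n$ is a partition between $A_n$ and $B_n$. A space is \emph{strongly infinite-dimensional} if it has an essential sequence, and \emph{weakly infinite-dimensional} otherwise. By Brouwer's fixed point theorem and compactness, $\III^\omega$ is strongly infinite-dimensional. Each $\III^n$ is countable-dimensional. For the following classical facts, see \cite[Section 1.2]{En}.

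\begin{lemma}\label{lemma_dimension_theory}
Let $Z$ be a zero-dimensional subspace of a space $Y$.
\begin{enumerate}
\item Between any two disjoint closed subsets of $Y$ there is a partition that misses $Z$.
\item $Z$ is contained in a zero-dimensional $\Gd$ subspace of $Y$.
\end{enumerate}
\end{lemma}

The next observation links homogeneity with the sets $\mov(h)$.

\begin{lemma}\label{lemma_mov}
Let $Y$ be a space such that $\mov(h)$ is countable-dimensional for every homeomorphism $h$ between subspaces of $Y$. Then every $\sigma$-homogeneous subspace of $Y$ is countable-dimensional.
\end{lemma}
\begin{proof}
It suffices to consider a homogeneous $H\subseteq Y$ with at least two points. The sets $\mov(h)$, where $h$ is a homeomorphism of $H$, form an open cover of $H$. Take a countable subcover.
\end{proof}

We write $\leT$ for Turing reducibility, $r\oplus s$ for the join, and $r'$ and $r^{(n)}$ for the jump and its iterates. When used as an oracle, $a\in\III$ is identified with its cut $\{q\in\QQQ:q<a\}$, which is Turing equivalent to its binary expansion. A finite tuple from $\III$ is identified with the join of its entries. An \emph{ideal} is a non-empty subset of $2^\omega$ closed under $\oplus$ and downward closed under $\leT$. An ideal $\Sc$ is a \emph{Scott ideal} if every infinite subtree of $2^{<\omega}$ computable from an element of $\Sc$ has a branch in $\Sc$.

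Recall that $g\in 2^\omega$ is \emph{$1$-generic over $r$} if for every $r$-c.e.\ set $W\subseteq 2^{<\omega}$ there is $\tau\subseteq g$ which either belongs to $W$ or has no extension in $W$. In this case, $g$ is also $1$-generic over every $s\leT r$.

\begin{lemma}\label{lemma_recursion_theory}
Let $r\in 2^\omega$.
\begin{enumerate}
\item There is $g\leT r'$ that is $1$-generic over $r$.
\item If $g$ is $1$-generic over $r$, then $g\nleT r$ and $(r\oplus g)'\eqT r'\oplus g$.
\item If $g$ is $1$-generic over $r$, $s_0,s_1\leT r$ and $s_0\leT s_1\oplus g$, then $s_0\leT s_1$.
\item There is $s$ such that $r\leT s$, $s'\eqT r'$, and every infinite $r$-computable subtree of $2^{<\omega}$ has an $s$-computable branch.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (1) and (2) are standard (see \cite{Jo}), and (4) is the usual consequence of the relativized Low Basis Theorem \cite{JS}. For (3), let $s_0=\Phi(s_1\oplus g)$ for a Turing functional $\Phi$. The set of $\tau$ such that $\Phi(s_1\oplus\tau)$ gives some output different from the corresponding value of $s_0$ is $r$-c.e., and contains no initial segment of $g$. So some $\tau\subseteq g$ has no extension in this set. Then $s_1$ computes $s_0(n)$ by searching for an extension of $\tau$ that gives an output on input $n$.
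\end{proof}

Fix a standard enumeration $(B_k:k\in\omega)$ of the basic open boxes of $\III^\omega$ with rational endpoints, including the empty one. A countable family $(V_n)$ of open sets is \emph{$r$-effective} if there is an $r$-c.e.\ set $W$ such that $V_n=\bigcup\{B_k:(n,k)\in W\}$ for all $n$. We omit $r$ if it is computable. A closed set, or a family of closed sets, is $r$-effective if the family of complements is. Every countable family of open sets is $r$-effective for some $r$. By compactness, if $(F_n)$ is an $r$-effective family of closed sets, then $\{n:F_n=\varnothing\}$ is $r$-c.e.

Given a finite $D\subseteq\omega$ and $\sigma\in\III^D$, set $[\sigma]=\{y\in\III^\omega:y\re D=\sigma\}$. This is a $\sigma$-effective closed set.

\section{The positive result}

The only part of the following theorem that is not already in \cite[Section 8]{AM} is the disjointness of the witnesses. By \cite[Proposition 6.4]{AM}, one cannot replace $\Gd$ with $\Fs$.

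\begin{theorem}\label{theorem_positive}
Let $X$ be a countable-dimensional space. If $X$ is Borel, or if $\AD$ holds, then $X$ has a countable partition into zero-dimensional strongly homogeneous $\Gd$ subspaces.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma_dimension_theory}(2), write $X=\bigcup_nZ_n$, where each $Z_n$ is zero-dimensional and $\Gd$ in $X$. The set $X\setminus\bigcup_{k<n}Z_k$ is $\Fs$, hence it is the union of closed sets $\varnothing=F_{n,0}\subseteq F_{n,1}\subseteq\cdots$. The sets $Z_n\cap(F_{n,j+1}\setminus F_{n,j})$ for $n,j\in\omega$ are pairwise disjoint, zero-dimensional and $\Gd$, and they cover $X$. Apply Theorem \ref{theorem_known} to each of them.
\end{proof}

\section{Diagonal points}\label{section_diagonal}

This section adapts ideas from \cite{Mi} and \cite{KP} to our setting. Here and in Section \ref{section_polish}, we fix a strongly infinite-dimensional compact space $K$. Write $e^*=2e+1$ for $e\in\omega$. We may assume that $K\subseteq\III^\omega$ and that the following hold:
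\begin{itemize}
\item The pairs $(\{x\in K:x(e^*)=0\},\{x\in K:x(e^*)=1\})$ for $e\in\omega$ form an essential sequence in $K$,
\item There is $c\in\III$ such that $K$ is $c$-effective and $x(0)=c$ for all $x\in K$.
\end{itemize}
Indeed, use Urysohn functions for an essential sequence as the odd coordinates, and any embedding of $K$ in the Hilbert cube as the positive even coordinates. Then choose $c$ to compute a code for the resulting compact set, and use it as coordinate $0$.

\begin{lemma}\label{lemma_P}
There is a non-empty $c$-effective closed set $P\subseteq K$ with the following property. For every effective family $(V_{e,i}:e\in\omega,i\in 2)$ of open sets there is $e$ such that, for all $x\in P$ and $i\in 2$,
\begin{equation}\label{equation_diagonal}
x\in V_{e,i}\setminus V_{e,1-i}\ \Longrightarrow\ x(e^*)=i.
\end{equation}
\end{lemma}
\begin{proof}
Let $(U_{d,e,i})$ be an effective family of open sets such that every effective family indexed by $\omega\times 2$ is obtained from it by fixing $d$. There are uniformly computable continuous functions $f_{e,i}:\III^\omega\longrightarrow\III$ such that $f_{e,i}$ is positive exactly on $U_{e,e,i}$. To obtain them, enumerate the boxes that make up $U_{e,e,i}$, and add up, with weights $2^{-\ell-1}$, piecewise linear functions that are positive exactly on these boxes. Set $f_e=f_{e,1}-f_{e,0}$ and
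$$
\varphi_e(x)=(1-x(e^*))\max\{f_e(x),0\}-x(e^*)\max\{-f_e(x),0\}.
$$
Then $P=\{x\in K:\varphi_e(x)=0\text{ for all }e\}$ is closed and $c$-effective. If $x\in P$, then $f_e(x)>0$ implies $x(e^*)=1$, and $f_e(x)<0$ implies $x(e^*)=0$. So, if $(V_{e,i})$ is the family obtained by fixing $d$, then \eqref{equation_diagonal} holds for $e=d$.

Let $\varepsilon>0$. The function $\varphi_e(x)+\varepsilon(1-2x(e^*))$ is positive where $x(e^*)=0$ and negative where $x(e^*)=1$. Hence its zero set in $K$ is a partition between these two sets. By essentiality, these functions have a common zero $x\in K$, and $|\varphi_e(x)|\leq\varepsilon$ for all $e$. Since $\varepsilon$ was arbitrary, $P\neq\varnothing$ by compactness.
\end{proof}

From now on, $P$ is fixed. The invariant that we will use is the following.

\begin{definition}
Given $x\in\III^\omega$, set
$$
\II(x)=\{r\in 2^\omega:r\leT x\re D\text{ for some finite }D\subseteq\omega\}.
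$$
\end{definition}

\begin{lemma}\label{lemma_key}
Let $x\in P$, let $r\in\II(x)$, and let $(V_{e,i})$ be an $r$-effective family of open sets. Then there is $e$ such that \eqref{equation_diagonal} holds for both $i\in 2$. For this $e$, if $a\in\III$ satisfies
\begin{equation}\label{equation_value}
\big(x\in V_{e,1}\iff x(e^*)<a\big)\quad\text{and}\quad\big(x\in V_{e,0}\iff x(e^*)>a\big),
\end{equation}
then $x(e^*)=a$.
\end{lemma}
\begin{proof}
If $r$ is computable, the first assertion follows from Lemma \ref{lemma_P}. Otherwise $r\leT s$, where $s\in 2^\omega$ is the join of the cuts of finitely many irrational coordinates of $x$. Each bit $s(\ell)$ records whether $q<x(m)$, for some $m$ and $q\in\QQQ$ computed from $\ell$. Set $O_{\ell,1}=\{y:y(m)>q\}$ and $O_{\ell,0}=\{y:y(m)<q\}$. By irrationality, $x\in O_{\ell,j}$ iff $s(\ell)=j$.

Fix a program that, with oracle $s$, enumerates triples $(e,i,k)$ so that $V_{e,i}$ is the union of the corresponding $B_k$. Let $\widetilde{V}_{e,i}$ be the union of the sets $B_k\cap\bigcap_{\ell<|\tau|}O_{\ell,\tau(\ell)}$, where $\tau\in 2^{<\omega}$ and the program enumerates $(e,i,k)$ with oracle $\tau$. This family is effective, and $x\in\widetilde{V}_{e,i}$ iff $x\in V_{e,i}$. Now apply Lemma \ref{lemma_P} to it.

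Finally, assume \eqref{equation_value}. If $x(e^*)<a$, then \eqref{equation_diagonal} gives $x(e^*)=1$, which is absurd. The case $x(e^*)>a$ is symmetric.
\end{proof}

The next two lemmas give the topological meaning of $\II(x)$. The implication $(3)\Rightarrow(1)$ below is a form of the almost totality of continuous degrees (see \cite{AIMS}).

\begin{lemma}\label{lemma_small}
For $A\subseteq P$, the following conditions are equivalent:
\begin{enumerate}
\item $A$ is zero-dimensional,
\item $A$ is countable-dimensional,
\item There is $r\in 2^\omega$ such that $r\notin\II(x)$ for all $x\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The implication $(1)\Rightarrow(2)$ is trivial. Assume that $A=\bigcup_nZ_n$, where each $Z_n$ is zero-dimensional. By Lemma \ref{lemma_dimension_theory}(1), for all $n$ and $e$ there are disjoint open sets $V^n_{e,0}$ and $V^n_{e,1}$ that cover $Z_n$ and satisfy $\{y:y(e^*)=1-i\}\subseteq V^n_{e,i}$. Choose $r$ so that the whole family is $r$-effective. Suppose that $x\in Z_n$ and $r\in\II(x)$, and let $e$ be given by Lemma \ref{lemma_key} for the family $(V^n_{e,i})$. There is exactly one $i$ such that $x\in V^n_{e,i}$. Then $x(e^*)=i$, so $x\in V^n_{e,1-i}$, a contradiction. This proves $(2)\Rightarrow(3)$.

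Given $r$ as in (3), pick $a\in\III$ with $r\leT a$. No point of $A$ has a coordinate in $a+\QQQ$. So $A$ is contained in the zero-dimensional space $(\III\setminus(a+\QQQ))^\omega$.
\end{proof}

\begin{lemma}\label{lemma_continuous}
Let $A\subseteq P$, and let $h:A\longrightarrow\III^\omega$ be continuous. Then there is $r\in 2^\omega$ such that $\II(h(x))\subseteq\II(x)$ whenever $x\in A$ and $r\in\II(x)$.
\end{lemma}
\begin{proof}
For $n\in\omega$ and $q\in\QQQ$, choose open sets $L_{n,q},R_{n,q}\subseteq\III^\omega$ whose traces on $A$ are $\{x:h(x)(n)>q\}$ and $\{x:h(x)(n)<q\}$ respectively. Choose $r$ so that both families are $r$-effective. Let $x\in A$ be such that $r\in\II(x)$, and fix $n$. Set
$$
V_{e,1}=\bigcup_{q\in\QQQ}\{y\in L_{n,q}:y(e^*)<q\}\quad\text{and}\quad V_{e,0}=\bigcup_{q\in\QQQ}\{y\in R_{n,q}:y(e^*)>q\}.
$$
Then \eqref{equation_value} holds for every $e$ with $a=h(x)(n)$. By Lemma \ref{lemma_key}, $h(x)(n)$ is a coordinate of $x$. Since $n$ was arbitrary, $\II(h(x))\subseteq\II(x)$.
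\end{proof}

We conclude this section with two lemmas that allow us to build points of $P$ one coordinate at a time. They follow Miller's method for realizing a given Scott ideal.

\begin{definition}
Let $D\subseteq\omega$ be finite, and let $\sigma\in\III^D$. We call $\sigma$ \emph{admissible} if $P\cap[\sigma]\neq\varnothing$. We call $m\in\omega$ \emph{free over $\sigma$} if $\{y(m):y\in P\cap[\sigma]\}=\III$.
\end{definition}

A coordinate that is free over $\sigma$ does not belong to $D$. For fixed $D$, the admissible $\sigma$ form a closed subset of $\III^D$, namely the projection of $P$. For fixed $D$ and $m$, so do the $\sigma$ over which $m$ is free, since they form the intersection over $a\in\III$ of the projections of the compact sets $\{y\in P:y(m)=a\}$.

\begin{lemma}\label{lemma_free}
If $\sigma$ is admissible, then some coordinate is free over $\sigma$.
\end{lemma}
\begin{proof}
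Set $F=P\cap[\sigma]$ and $r=c\oplus\sigma$, and pick $x\in F$. Then $r\in\II(x)$ and $F$ is $r$-effective. Hence
$$
W=\{(e,q)\in\omega\times(\QQQ\cap\III):\text{no }y\in F\text{ satisfies }y(e^*)=q\}
$$
is $r$-c.e. Fix an $r$-computable enumeration of $W$, and let $q_e$ be the first $q$ such that $(e,q)$ is enumerated, if there is one. If $q_e$ exists, set $V_{e,1}=\{y:y(e^*)<q_e\}$ and $V_{e,0}=\{y:y(e^*)>q_e\}$. Otherwise, let both sets be empty. This family is $r$-effective, so let $e$ be given by Lemma \ref{lemma_key}.

If $q_e$ existed, we would have $x(e^*)=q_e$, contradicting $(e,q_e)\in W$. Therefore the compact set $\{y(e^*):y\in F\}$ contains $\QQQ\cap\III$, and $e^*$ is free over $\sigma$.
\end{proof}

\begin{lemma}\label{lemma_extension}
Let $\Sc$ be a Scott ideal with $c\in\Sc$, let $\sigma\in\III^D$ be admissible with all entries in $\Sc$, and let $n\in\omega\setminus D$. Then there is $a\in\III$ such that $a\in\Sc$ and $\sigma\cup\{(n,a)\}$ is admissible.
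\end{lemma}
\begin{proof}
For $\tau\in 2^{<\omega}$, let $J_\tau$ be the closed dyadic interval coded by $\tau$. The $\tau$ for which some $y\in P\cap[\sigma]$ satisfies $y(n)\in J_\tau$ form an infinite tree whose complement is c.e.\ in $c\oplus\sigma$. Such a tree has the same branches as a tree computable from $c\oplus\sigma$, so it has a branch in $\Sc$. By compactness, the number $a$ with this binary expansion is as required.
\end{proof}

\section{A Borel family of Scott ideals}\label{section_scott}

Here we attach to each $t\in 2^\omega$ a Scott ideal that contains $t$ and determines $t$. The idea is to record $t$ in the set of levels of the arithmetical hierarchy over $t$ at which the ideal acquires new elements.

\begin{theorem}\label{theorem_scott}
There are Borel functions $s_j:2^\omega\longrightarrow 2^\omega$ for $j\in\omega$ such that the sets $\Sc_t=\{s_j(t):j\in\omega\}$ satisfy the following conditions:
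\begin{itemize}
\item $\Sc_t$ is a Scott ideal and $t\in\Sc_t$,
\item $\Sc_t\neq\Sc_v$ whenever $t\neq v$.
\end{itemize}
\end{theorem}
\begin{proof}
Set $N(t)=\{2^n+\sum_{k<n}t(k)2^k:n\in\omega\}$. Notice that the symmetric difference of $N(t)$ and $N(v)$ is infinite whenever $t\neq v$.

Fix $t$, and set $r_0=t$. Given $r_m$, proceed as follows. If $m\in N(t)$, choose $g_m\leT t^{(m+1)}$ that is $1$-generic over $t^{(m)}$. Otherwise, let $g_m$ be the zero sequence. Then let $r_{m+1}$ be given by Lemma \ref{lemma_recursion_theory}(4) applied to $r_m\oplus g_m$. The set
$$
\Sc_t=\{s\in 2^\omega:s\leT r_m\text{ for some }m\}
$$
is a Scott ideal that contains $t$.

\smallskip
\noindent{\bf Claim 1.} For every $m$, we have $r_m^{(m)}\eqT t^{(m)}$, and $r_{m+1}^{(j)}\eqT r_m^{(j)}\oplus g_m$ whenever $1\leq j\leq m+1$.

The first equivalence is trivial for $m=0$. Assume that it holds for $m$. For $j\leq m$ we have $r_m^{(j)}\leT t^{(m)}$, so $g_m$ is either computable or $1$-generic over $r_m^{(j)}$. By Lemma \ref{lemma_recursion_theory}(2) and induction on $j$, it follows that $(r_m\oplus g_m)^{(j)}\eqT r_m^{(j)}\oplus g_m$ for $j\leq m+1$. Since $r_{m+1}'\eqT(r_m\oplus g_m)'$, this gives the second equivalence for $m$. Taking $j=m+1$ yields $r_{m+1}^{(m+1)}\eqT t^{(m+1)}\oplus g_m\eqT t^{(m+1)}$, which completes the induction. $\blacksquare$

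\smallskip
\noindent{\bf Claim 2.} Let $n\geq 1$. Then $n\in N(t)$ iff there is $s\in\Sc_t$ such that $s\leT t^{(n+1)}$ and $s\nleT t^{(n)}$.

If $n\in N(t)$, take $s=g_n$. Now assume that $n\notin N(t)$, and let $s\in\Sc_t$ be such that $s\leT t^{(n+1)}$. Let $m\geq n+1$ be minimal such that $s\leT r_m^{(n)}$. Suppose that $m=\ell+1$ with $\ell\geq n+1$. By Claim 1, we have $s\leT r_\ell^{(n)}\oplus g_\ell$, and both $s$ and $r_\ell^{(n)}$ are computable from $t^{(\ell)}$. As $g_\ell$ is computable or $1$-generic over $t^{(\ell)}$, Lemma \ref{lemma_recursion_theory}(3) gives $s\leT r_\ell^{(n)}$, contradicting minimality. Hence $m=n+1$. Since $g_n$ is computable, Claim 1 gives $s\leT r_{n+1}^{(n)}\eqT r_n^{(n)}\eqT t^{(n)}$. $\blacksquare$

\smallskip
Assume that $\Sc_t=\Sc_v$. Since $v\in\Sc_t$, Claim 1 shows that $v^{(n)}\leT t^{(n)}$ for all large $n$. By symmetry, $v^{(n)}\eqT t^{(n)}$ for all large $n$. By Claim 2, the sets $N(t)$ and $N(v)$ agree from some point on. Therefore $t=v$.

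It remains to make the choices in a Borel way. Let $(\Phi_e:e\in\omega)$ list the Turing functionals. By Claim 1, all the allowed choices of $g_m$ and $r_{m+1}$ are computable from $t^{(m+1)}$. In each case, choose $\Phi_e(t^{(m+1)})$ for the least $e$ that works. The requirements on $e$ are arithmetical in $t$ and in the previous choices, so by induction each $r_m$ is a Borel function of $t$. If $j$ codes the pair $(m,e)$, let $s_j(t)=\Phi_e(r_m)$ when this is an element of $2^\omega$, and $s_j(t)=t$ otherwise.
\end{proof}

\section{A Polish counterexample}\label{section_polish}

We now realize the ideals of Theorem \ref{theorem_scott} by points of $P$. To obtain a $\Gd$ set, we use free coordinates to store in each point a complete description of its own construction, in a way that a function of Baire class $1$ can read. This device is modeled on the proof of Friedberg's jump inversion theorem \cite{Fr}.

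\begin{lemma}\label{lemma_realization}
There is a $\Gd$ set $X\subseteq P$ with the following properties:
\begin{enumerate}
\item Every $r\in 2^\omega$ belongs to $\II(x)$ for some $x\in X$,
\item $\II(x)\neq\II(y)$ for all distinct $x,y\in X$,
\item There is a continuous injection of $X$ into the Cantor set.
\end{enumerate}
\end{lemma}
\begin{proof}
With the notation of Theorem \ref{theorem_scott}, define Borel functions $a_j:2^\omega\longrightarrow\III$ by
$$
a_0(t)=\sum_{n\in\omega}\frac{2t(n)}{3^{n+1}},\qquad a_{2j+1}(t)=2^{-j},\qquad a_{2j+2}(t)=\sum_{n\in\omega}\frac{s_j(c\oplus t)(n)}{2^{n+1}}.
$$
The numbers $a_j(t)$ are exactly the elements of $\III$ that belong to $\Sc_{c\oplus t}$, and every element of this ideal is Turing equivalent to one of them.

Given a finite partial function $u$ from $\omega$ to $\omega$, define $u[t]\in\III^{\dom(u)}$ by $u[t](m)=a_{u(m)}(t)$. The countably many sets
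$$
C_u=\{t:u[t]\text{ is admissible}\}\quad\text{and}\quad C_{u,m}=\{t:m\text{ is free over }u[t]\}
$$
are Borel. Consider the Borel function on $2^\omega$ whose components are the $a_j$ and the characteristic functions of these sets. Like every Borel set, its graph is a continuous one-to-one image of a closed subset of $\omega^\omega$ (see \cite[Theorem 13.7]{Ke}). Thus there are a closed $T\subseteq\omega^\omega$ and a continuous bijection $\pi:T\longrightarrow 2^\omega$ such that each $a_j\circ\pi$ is continuous, and each $\pi^{-1}[C_u]$ and $\pi^{-1}[C_{u,m}]$ is clopen in $T$.

Fix $d\in T$, and set $t=\pi(d)$. We define finite partial functions $\varnothing=u_0\subseteq u_1\subseteq\cdots$ such that each $u_k[t]$ is admissible.
\begin{itemize}
\item If $k=3n$, let $m$ be the least coordinate that is free over $u_k[t]$, and set $u_{k+1}=u_k\cup\{(m,n)\}$.
\item If $k=3n+1$, let $m$ be the least coordinate that is free over $u_k[t]$, and set $u_{k+1}=u_k\cup\{(m,2d(n)+1)\}$.
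\item If $k=3n+2$ and $n\in\dom(u_k)$, set $u_{k+1}=u_k$.
\item If $k=3n+2$ and $n\notin\dom(u_k)$, set $u_{k+1}=u_k\cup\{(n,j)\}$, where $j$ is minimal such that $u_{k+1}[t]$ is admissible.
\end{itemize}
The first two steps are possible by Lemma \ref{lemma_free}, and the last by Lemma \ref{lemma_extension}. Set $\xi(d)=\bigcup_ku_k[t]\in\III^\omega$. Since $P$ is closed, $\xi(d)\in P$. By our choice of $\pi$ and induction on $k$, each $u_k$ is a locally constant function of $d$. Hence $\xi:T\longrightarrow P$ is continuous. Set $X=\xi[T]$.

The coordinates of $\xi(d)$ are exactly the numbers $a_n(t)$, so $\II(\xi(d))=\Sc_{c\oplus\pi(d)}$. This gives (1) and (2). The coordinate $m$ used at step $0$ does not depend on $d$, and $\xi(d)(m)=a_0(\pi(d))$. So the projection on this coordinate witnesses (3).

It remains to show that $X$ is $\Gd$. Given any $x\in P$, define $m_k(x)\in\omega$ by recursion, writing $D_k(x)=\{m_\ell(x):\ell<k\}$. If $k=3n+2$, set $m_k(x)=n$. Otherwise, let $m_k(x)$ be the least coordinate that is free over $x\re D_k(x)$, which exists by Lemma \ref{lemma_free}. Define $\nu:\III\longrightarrow\omega$ by $\nu(2^{-j})=j$ for $j\in\omega$, and $\nu(a)=0$ for all other $a$. Finally, define $b:P\longrightarrow\omega^\omega$ by
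$$
b(x)(n)=\nu\big(x(m_{3n+1}(x))\big).
$$

\noindent{\bf Claim 1.} The preimage under $b$ of every open set is $\Fs$ in $P$.

The set of $x\in P$ for which $(m_0(x),\ldots,m_k(x))$ equals a given tuple is a finite Boolean combination of closed sets of the form $\{x\in P:m\text{ is free over }x\re D\}$. So it is $\Fs$. The fibers of $\nu$ are also $\Fs$. Hence each set $\{x\in P:b(x)(n)=j\}$ is $\Fs$, and the claim follows. $\blacksquare$

\smallskip
\noindent{\bf Claim 2.} $b(\xi(d))=d$ for every $d\in T$.

Set $x=\xi(d)$ and $t=\pi(d)$. By induction on $k$, we have $D_k(x)=\dom(u_k)$ and $x\re D_k(x)=u_k[t]$. So $m_{3n+1}(x)$ is the coordinate used at step $3n+1$, where $x$ takes the value $a_{2d(n)+1}(t)=2^{-d(n)}$. $\blacksquare$

\smallskip
The graph $\Gamma=\{(d,\xi(d)):d\in T\}$ is closed in $\omega^\omega\times P$. By Claim 2,
$$
X=\{x\in P:(b(x),x)\in\Gamma\}.
$$
Writing the complement of $\Gamma$ as a countable union of open rectangles, we see from Claim 1 that $P\setminus X$ is $\Fs$.
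\end{proof}

\begin{theorem}\label{theorem_polish}
Every strongly infinite-dimensional compact space $K$ has a $\Gd$ subspace $X$ with the following properties:
\begin{itemize}
\item There is a continuous injection of $X$ into the Cantor set,
\item $X$ is not countable-dimensional,
\item $\mov(h)$ is zero-dimensional for every homeomorphism $h$ between subspaces of $X$,
\item Every $\sigma$-homogeneous subspace of $X$ is zero-dimensional.
\end{itemize}
In particular, $X$ is a Polish space that is not $\sigma$-homogeneous.
\end{theorem}
\begin{proof}
Let $X$ be given by Lemma \ref{lemma_realization}. By condition (1) of that lemma and Lemma \ref{lemma_small}, $X$ is not countable-dimensional.

Let $h:A\longrightarrow B$ be a homeomorphism, where $A,B\subseteq X$. Let $r$ be the join of the reals given by Lemma \ref{lemma_continuous} for $h$ and for $h^{-1}$. The set $Z=\{x\in P:r\notin\II(x)\}$ is zero-dimensional by Lemma \ref{lemma_small}. If $x\in A$ and neither $x$ nor $h(x)$ belongs to $Z$, then $\II(h(x))=\II(x)$, hence $h(x)=x$. Therefore
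$$
\mov(h)\subseteq Z\cup h^{-1}[B\cap Z].
$$
So $\mov(h)$ is countable-dimensional, hence zero-dimensional by Lemma \ref{lemma_small}. The last property now follows from Lemmas \ref{lemma_mov} and \ref{lemma_small}.
\end{proof}

\section{A compact counterexample}

The next lemma combines two classical constructions: compactifying a Polish space with a countable-dimensional remainder (see \cite{Le}), and enlarging a compact space to an absolute retract (see \cite{Bo}). We include a direct proof.

\begin{lemma}\label{lemma_retract}
Every non-empty Polish space $X$ embeds in a retract $M$ of the Hilbert cube in such a way that $M\setminus X$ is countable-dimensional.
\end{lemma}
\begin{proof}
Let $E$ be the set of points of $\III^\omega$ with finitely many non-zero coordinates. Being a countable union of finite-dimensional cubes, $E\times\III$ is countable-dimensional.

Assume that $X\subseteq\III^\omega$, and write $\III^\omega\setminus X$ as an increasing union of closed sets $F_n$. Let $\gamma_n:\III^\omega\longrightarrow\III$ be continuous with zero set $F_n$. Define $j:\III^\omega\longrightarrow\III^\omega$ by $j(x)(2n)=\gamma_n(x)$ and $j(x)(2n+1)=\gamma_n(x)x(n)$. The restriction of $j$ to $X$ is an embedding, because $x(n)=j(x)(2n+1)/j(x)(2n)$ for $x\in X$. The set $L=j[\III^\omega]$ is compact, and $L\setminus j[X]\subseteq E$.

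Use the metric $\rho(x,y)=\sup_n2^{-n}|x(n)-y(n)|$. For $s\in\III$, define $p_s:\III^\omega\longrightarrow\III^\omega$ by
$$
p_s(y)(n)=\min\{y(n),\max\{0,1-ns\}\}.
$$
Each $p_s$ is $1$-Lipschitz, $p_0$ is the identity, $p_s$ takes values in $E$ if $s>0$, and $p_w\circ p_s=p_w$ if $s\leq w$. It follows that the continuous function
$$
\delta(y,s)=\min_{z\in L}\rho(p_s(y),p_s(z))
$$
is non-increasing in $s$. Hence there is a unique $\theta(y)\in\III$ with $\delta(y,\theta(y))=\theta(y)$, and $\delta(y,s)\leq s$ iff $s\geq\theta(y)$. The function $\theta$ has closed graph, so it is continuous. Set
$$
M=\{(y,s)\in\III^\omega\times\III:p_s(y)=y\text{ and }\delta(y,s)\leq s\}.
$$
Consider the continuous map $(y,s)\longmapsto(p_w(y),w)$, where $w=\max\{s,\theta(y)\}$. It is the identity on $M$. It takes values in $M$ because $\delta(p_w(y),w)=\delta(y,w)\leq w$. So $M$ is a retract of $\III^\omega\times\III$.

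Finally, the points of $M$ with $s=0$ form $L\times\{0\}$, and the others belong to $E\times\III$. Thus $j[X]\times\{0\}\subseteq M$, and its complement in $M$ is contained in $E\times\III$.
\end{proof}

\begin{theorem}\label{theorem_compact}
There is a compact space $M$ with the following properties:
\begin{itemize}
\item $M$ is a retract of the Hilbert cube,
\item $M$ is weakly infinite-dimensional but not countable-dimensional,
\item $\mov(h)$ is countable-dimensional for every homeomorphism $h$ between subspaces of $M$,
\item Every $\sigma$-homogeneous subspace of $M$ is countable-dimensional.
\end{itemize}
In particular, $M$ is not $\sigma$-homogeneous.
\end{theorem}
\begin{proof}
Let $X$ be given by Theorem \ref{theorem_polish} for $K=\III^\omega$, and let $M\supseteq X$ be given by Lemma \ref{lemma_retract}. Since $X$ is not countable-dimensional, neither is $M$.

Let $h:A\longrightarrow B$ be a homeomorphism, where $A,B\subseteq M$, and let $h_0$ be its restriction to $\{x\in A\cap X:h(x)\in X\}$. Then
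$$
\mov(h)\subseteq\mov(h_0)\cup(A\setminus X)\cup h^{-1}[B\setminus X],
$$
and the three sets on the right are countable-dimensional. This proves the third property, and the fourth follows by Lemma \ref{lemma_mov}.

For weak infinite-dimensionality, we use Pol's argument from \cite{Po}. Write $M\setminus X=\bigcup_{n\geq 1}Z_n$, where each $Z_n$ is zero-dimensional. Let $(A_n,B_n)$ for $n\in\omega$ be pairs of disjoint closed subsets of $M$. For $n\geq 1$, Lemma \ref{lemma_dimension_theory}(1) gives a partition $L_n$ between $A_n$ and $B_n$ that misses $Z_n$. Then $\bigcap_{n\geq 1}L_n$ is a compact subset of $X$, so it embeds in the Cantor set. Hence it is missed by some partition $L_0$ between $A_0$ and $B_0$, and $\bigcap_{n\in\omega}L_n=\varnothing$.
\end{proof}

Theorems \ref{theorem_positive} and \ref{theorem_compact} together give the following.

\begin{corollary}\label{corollary_exact}
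Let $Y$ be a subspace of $M$. If $Y$ is Borel, or if $\AD$ holds, then $Y$ is $\sigma$-homogeneous iff $Y$ is countable-dimensional.
\end{corollary}

\section{Final remarks and open questions}

Our examples are also optimal with respect to the number of homogeneous pieces. This follows from a classical decomposition of the Hilbert cube.

\begin{proposition}\label{proposition_aleph1}
In $\ZFC$, every analytic space is the union of at most $\aleph_1$ homogeneous subspaces.
\end{proposition}
\begin{proof}
Choose reals $a_\alpha$ for $\alpha<\omega_1$ with pairwise irrational differences. The sets $(\III\setminus(a_\alpha+\QQQ))^\omega$ are zero-dimensional and $\Gd$. They cover $\III^\omega$, since each point has only countably many coordinates. Their traces on an analytic subspace of $\III^\omega$ are zero-dimensional analytic spaces, which are $\sigma$-homogeneous by \cite[Theorem 3.4]{AM}.
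\end{proof}

By Theorems \ref{theorem_positive} and \ref{theorem_polish}, each of the following conditions on a compact space $K$ implies the next:
\begin{enumerate}
\item $K$ is countable-dimensional,
\item Every Borel subspace of $K$ is $\sigma$-homogeneous,
\item $K$ is weakly infinite-dimensional.
\end{enumerate}
Theorem \ref{theorem_compact} shows that (3) does not imply (2). We have not been able to decide whether the first implication can be reversed.

\begin{question}
Does every compact space that is not countable-dimensional have a Borel subspace that is not $\sigma$-homogeneous?
\end{question}

Finally, the homogeneous subspaces of our Polish example are all zero-dimensional, while for the compact example we only obtain countable-dimensionality.

\begin{question}
Is there a compact space that is not $\sigma$-homogeneous and whose homogeneous subspaces are all zero-dimensional?
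\end{question}

\end{document}
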